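# A short proof of the Donsker theorems for Poisson sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasquazzi proved that the Horvitz–Thompson empirical process of a Poisson design converges weakly over any Donsker class with bounded means. The convergence holds unconditionally, conditionally in probability and, given a square-integrable envelope, conditionally almost surely. We give a short proof with no entropy condition and no measurability condition on suprema. The almost sure part previously rested on the Ledoux–Talagrand–Zinn inequality. Here it follows from one application of the Efron–Stein inequality. The results for size-proportional designs and Hájek processes are corollaries.

## 1. Known results and what is new

Bertail, Chautru and Clémençon [BCC] proved a functional central limit theorem for Poisson sampling under a uniform entropy condition. Pasquazzi [P, Theorems 3.1–3.3] removed that condition. He also treated size-proportional inclusion probabilities, which need not be bounded below, and Hájek processes.

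Han and Wellner [HW] approach general designs through a multiplier inequality. They assume countable classes and inclusion probabilities bounded below, so their statements do not contain those of [P]. Their maximal inequality is examined in a recent comment [C], of which I have seen only excerpts. Nothing below depends on [HW] or [C].

The proof in [P] develops symmetrization and contraction lemmas for two specially constructed kinds of measurable cover. It then imports two substantial results.

1. Donsker classes are asymptotically equicontinuous *in mean* [VW, Corollary 2.3.12]. This requires integrability theory for sums of independent processes.
2. The Ledoux–Talagrand–Zinn inequality [VW, Lemma 2.9.9] bounds conditional multiplier averages almost surely by their expectations, up to a constant and in the limit. Its standard proofs use martingale estimates [LT1] or isoperimetry in product spaces [LT2, Chapter 10].

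The second result contains the main difficulty. For constant inclusion probabilities, the almost sure theorem is essentially the Ledoux–Talagrand–Zinn theorem for two-valued multipliers.

**The contribution here is a proof that uses neither result and no lemma of [P].** It has three parts.

- The vector of sampling weights is an explicit convex combination of sign vectors. This one formula replaces the symmetrization lemma, the contraction lemma and the special covers.
- For fixed signs, a Rademacher sum is a difference of two empirical processes plus a mean term. Equicontinuity *in probability* is then enough.
- A tail bound in terms of the median (Lemma 2) gives almost sure convergence by Borel–Cantelli, with no truncation of the data.

Lemma 2 is the main new step; I do not know a reference for it. The classical ingredients are credited where they occur.

## 2. The theorem

Let $Z_i=(Y_i,X_i)$, $i\ge1$, be i.i.d. with law $P$. They are coordinates of a product probability space, and a further factor carries the sampling randomness. Write $E_d$ and $\Pr_d$ for integration over that factor with the data fixed.

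The inclusion probabilities $\pi_{i,N}$ are measurable functions of $Z_1,\dots,Z_N$. The indicators $S_{1,N},\dots,S_{N,N}$ are measurable and, for fixed data, are independent Bernoulli variables with means $\pi_{i,N}$. For a class $\mathcal F$ of measurable functions put

$$
\mathbb P_Nf=\frac1N\sum_{i=1}^Nf(Z_i),\qquad 
\mathbb G_N=\sqrt N(\mathbb P_N-P),\qquad
\mathbb G_N'f=\frac1{\sqrt N}\sum_{i=1}^N\Big(\frac{S_{i,N}}{\pi_{i,N}}-1\Big)f(Z_i),
$$

reading $0/0$ as $1$. A class in $L_2(P)$ is *Donsker* if $\mathbb G_N$ has bounded paths on it and converges weakly in $\ell^\infty$ to a tight limit. A star denotes an outer expectation, an outer probability or a measurable cover. The set $BL_1$ consists of the 1-Lipschitz functions with values in $[0,1]$.

**Theorem.** Let $p$ be a measurable function with $0<p\le1$. Assume:

- **(H1)** $\mathcal H=\{f/p:f\in\mathcal F\}$ is Donsker and $\sup_{h\in\mathcal H}|Ph|<\infty$.
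- **(H2)** For some $L>0$, the events $A_N=\{\pi_{i,N}\ge Lp(Z_i)\text{ for all }i\le N\}$ satisfy $1_{A_N}\to1$ in probability.
- **(H3)** For all $f,g\in\mathcal F$, $E_d[\mathbb G_N'f\,\mathbb G_N'g]$ converges in probability to a constant $\Sigma(f,g)$.

Then the following hold.

**(a)** $\mathbb G_N'\rightsquigarrow\mathbb G'$ in $\ell^\infty(\mathcal F)$, where $\mathbb G'$ is a tight centred Gaussian process with covariance $\Sigma$. Almost all its paths are uniformly continuous for $\rho(f,g)=\|(f-g)/p\|_{L_2(P)}$.

**(b)** $\Delta_N:=\sup_{\beta\in BL_1}|E_d\beta(\mathbb G_N')-E\beta(\mathbb G')|\to0$ in outer probability.

**(c)** $(\mathbb G_N,\mathbb G_N')\rightsquigarrow(\mathbb G,\mathbb G')$ in $\ell^\infty(\mathcal F)^2$, where $\mathbb G$ is a tight $P$-Brownian bridge independent of $\mathbb G'$.

**(d)** If the limits in (H2) and (H3) hold almost surely and $E^*\sup_{h\in\mathcal H}|h(Z_1)-Ph|^2<\infty$, then $\Delta_N^*\to0$ almost surely.

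Taking $p=1$ and functions of $Y$ gives Theorems 3.1–3.3 and Corollary 3.2 of [P]. The other limit theorems of [P] are derived in Section 6.

### Standard facts used

Besides elementary probability and Lindeberg's theorem, the case $p=1$ uses only three facts.

**Covers** [VW, §1.2]. Taking covers is monotone, subadditive and positively homogeneous, up to null sets, and $\Pr^*(T>a)=\Pr(T^*>a)$. If $T$ depends only on certain coordinates of a product space, $T^*$ can be chosen to depend only on those coordinates.

**The tightness criterion** [VW, §1.5 and §2.1.2]. Suppose bounded processes have convergent finite-dimensional laws and are asymptotically equicontinuous in outer probability for a totally bounded semimetric. Then they converge weakly to a tight limit with uniformly continuous paths. Conversely, a Donsker class is totally bounded for the standard deviation semimetric, and $\mathbb G_N$ is asymptotically equicontinuous for it.

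**Efron–Stein** [BLM2, Theorem 3.1]. If $T,T_1,\dots,T_n$ are square-integrable functions of independent variables $Z_1,\dots,Z_n$, and $T_i$ does not depend on $Z_i$, then $\operatorname{Var}T\le\sum_iE(T-T_i)^2$.

## 3. Two elementary lemmas

Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ consist of independent fair signs, independent of everything else. Let $e_i$ be the $i$th unit vector. A *seminorm on $\mathbb Z^n$* is a subadditive map $\phi:\mathbb Z^n\to[0,\infty]$ with $\phi(ku)=|k|\phi(u)$ for all integers $k$. Throughout, $0\cdot\infty=0$.

The first lemma is classical. Part (i) is the self-bounding property of Rademacher averages [BLM1]. Part (ii) uses the Latała–Oleszkiewicz proof of the Khinchin–Kahane inequality [LO, KLO].

**Lemma 1.** For a seminorm $\phi$ on $\mathbb Z^n$, put $r=E\phi(\varepsilon)$ and $r_i=E\phi(\varepsilon-\varepsilon_ie_i)$. Then

(i) $r_i\le r\le r_i+\phi(e_i)$ and $(n-1)r\le\sum_ir_i$;

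(ii) $\Pr(\phi(\varepsilon)\ge r/2)\ge1/8$.

*Proof.* Let $\varepsilon^i$ be $\varepsilon$ with its $i$th sign reversed. For (i), apply subadditivity to

$$
2(\varepsilon-\varepsilon_ie_i)=\varepsilon+\varepsilon^i,\qquad
\varepsilon=(\varepsilon-\varepsilon_ie_i)+\varepsilon_ie_i,\qquad
(n-1)\varepsilon=\sum_i(\varepsilon-\varepsilon_ie_i).
$$

For (ii), first let $r<\infty$, and set $D\phi(\varepsilon)=\frac12\sum_i(\phi(\varepsilon)-\phi(\varepsilon^i))$. Since $\sum_i\varepsilon^i=(n-2)\varepsilon$, we have $D\phi\le\phi$. The operator $D$ multiplies $\prod_{i\in I}\varepsilon_i$ by $|I|$, and only even $|I|$ occur in the expansion of the even function $\phi$. Hence

$$2\operatorname{Var}\phi\le E[\phi\,D\phi]\le E\phi^2.$$

Thus $E\phi^2\le2r^2$, and the Paley–Zygmund inequality gives (ii).

If $r=\infty$, some $\phi(e_i)$ is infinite. Since $2\phi(e_i)\le\phi(\varepsilon)+\phi(\varepsilon^i)$, we get $\Pr(\phi(\varepsilon)=\infty)\ge1/2$. ∎

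**Lemma 2.** Let $R,R_1,\dots,R_n$ be nonnegative, almost surely finite, measurable functions of independent variables $Z_1,\dots,Z_n$, with $R_i$ not depending on $Z_i$. Suppose that, for some random variables $b_i$,

$$0\le R-R_i\le b_i,\qquad \sum_i(R-R_i)\le R\qquad\text{a.s.}$$

If $a>0$ and $\Pr(R>a)\le1/2$, then

$$\Pr(R>2a)\le1024\sum_iE\big[\min(1,b_i/a)^3\big].$$

*Proof.* Put $U=(R-a)_+/R$ and $U_i=(R_i-a)_+/R_i$, each equal to $0$ when its denominator vanishes. Let $d_i=U-U_i\in[0,1]$.

If $R\le a$, all $d_i$ vanish. Otherwise $U_i\ge(R_i-a)/R$, so $d_i\le(R-R_i)/R$. In both cases

$$\sum_id_i\le1,\qquad d_i\le\min(1,b_i/a).$$

Since $\Pr(U>0)\le1/2$, Cauchy–Schwarz gives $(EU^2)^2\le\frac12EU^4$. By Efron–Stein,

$$EU^4\le2\operatorname{Var}(U^2)\le2\sum_iE(U^2-U_i^2)^2\le8E\Big[U^2\sum_id_i^2\Big].$$

Two more applications of Cauchy–Schwarz give

$$EU^4\le64\,E\Big(\sum_id_i^2\Big)^2\le64\,E\Big[\sum_id_i\sum_id_i^3\Big]\le64\sum_iEd_i^3.$$

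Finally, $R>2a$ implies $U^4>1/16$. ∎

Applying Efron–Stein to a function that vanishes below a median is a familiar device [BLM2, Chapter 3]. The purpose of this particular function is to produce the exponent $3$. That exponent makes the series (4) below converge under a second moment alone.

## 4. The Rademacher modulus of a Donsker class

Assume (H1). Let $\delta$ range over $1,\frac12,\frac13,\dots$, and put

$$\mathcal H_\delta=\{h-h':h,h'\in\mathcal H,\ \|h-h'\|_{L_2(P)}<\delta\}.$$

Write $\|\cdot\|_\delta$ for the supremum of the absolute value over $h\in\mathcal H_\delta$. Since $Ph^2=\operatorname{Var}h+(Ph)^2$ and the means are bounded, the tightness criterion shows that $\mathcal H$ is totally bounded in $L_2(P)$ and that

$$\lim_{\delta\to0}\limsup_{m\to\infty}{\Pr}^*(\|\mathbb G_m\|_\delta>a)=0\qquad(a>0).\tag{1}$$

For each finitely supported integer sequence $u$, choose a cover

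$$\Phi_\delta(u)=\Big\|\sum_iu_ih(Z_i)\Big\|_\delta^*$$

that depends only on the $Z_i$ with $u_i\ne0$. The seminorm axioms form a countable list of relations. So, outside one null set, $\Phi_\delta$ is a seminorm on every $\mathbb Z^n$ and is nondecreasing in $\delta$. Define the measurable variables

$$R_{n,\delta}=2^{-n}\sum_{\sigma\in\{-1,1\}^n}\Phi_\delta(\sigma).$$

By Lemma 1(i), they are almost surely nondecreasing in $n$.

**Proposition 3.** For every $a>0$,

$$\lim_{\delta\to0}\limsup_{n\to\infty}\Pr(R_{n,\delta}>a\sqrt n)=0.\tag{2}$$

Under the envelope condition in (d),

$$\lim_{\delta\to0}\limsup_{n\to\infty}R_{n,\delta}/\sqrt n=0\qquad\text{a.s.}\tag{3}$$

*Proof of (2).* If $\sigma$ has $m$ plus signs, then

$$\sum_i\sigma_ih(Z_i)=\sqrt m\,\mathbb G^+h-\sqrt{n-m}\,\mathbb G^-h+(2m-n)Ph,$$

where $\mathbb G^\pm$ are the empirical processes of the two subsamples. Put $q_m=\Pr^*(\|\mathbb G_m\|_\delta>a)$ and $q_0=0$. Since $|Ph|\le\delta$ on $\mathcal H_\delta$,

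$$\Pr(\Phi_\delta(\sigma)>3a\sqrt n)\le q_m+q_{n-m}+1\{\delta|2m-n|>a\sqrt n\}.$$

Average over $\sigma$, and let $B_n$ be binomial$(n,\frac12)$. Lemma 1(ii), applied with the data fixed, and Chebyshev's inequality give

$$\Pr(R_{n,\delta}>6a\sqrt n)\le8\Pr(\Phi_\delta(\varepsilon)>3a\sqrt n)\le16\,Eq_{B_n}+8\delta^2/a^2.$$

Since $B_n\to\infty$ in probability, (2) follows from (1).

*Proof of (3).* The means are bounded, so $\mathcal H$ has a measurable envelope $H\in L_2(P)$. Fix $a>0$. By (2), choose $\delta$ with $\Pr(R_{n,\delta}>a\sqrt n)\le1/2$ for all large $n$.

Lemma 1(i) shows that Lemma 2 applies to $R=R_{n,\delta}$, with $R_i$ the same average omitting $Z_i$ and with $b_i=2H(Z_i)$. Here $R\le\sum_ib_i<\infty$ almost surely. Writing $V=2H(Z_1)/a$, we obtain for large $n$

$$\Pr(R_{n,\delta}>2a\sqrt n)\le1024\,n\,E\big[\min(1,V/\sqrt n)^3\big].$$

Summing two geometric series gives

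$$\sum_{k\ge0}2^k\min(1,V2^{-k/2})^3=\sum_{2^k\le V^2}2^k+V^3\sum_{2^k>V^2}2^{-k/2}\le6V^2.\tag{4}$$

As $EV^2<\infty$, Borel–Cantelli shows that almost surely $R_{2^k,\delta}\le2a\,2^{k/2}$ for all large $k$. Monotonicity in $n$ gives $\limsup_nR_{n,\delta}/\sqrt n\le2\sqrt2\,a$. Let $a\to0$ along a sequence and use monotonicity in $\delta$. ∎

## 5. Proof of the theorem

Put

$$\xi_i=p(Z_i)\Big(\frac{S_{i,N}}{\pi_{i,N}}-1\Big),\qquad W_Nh=\frac1{\sqrt N}\sum_{i=1}^N\xi_ih(Z_i),$$

so that $\mathbb G_N'f=W_N(f/p)$. By (H1), $W_N$ has bounded paths on $\mathcal H$. For fixed data the $\xi_i$ are independent and centred. On $A_N$ they satisfy $|L\xi_i|\le1$.

**Step 1: equicontinuity.** Every $u\in[-1,1]^N$ is a convex combination of the vertices of the cube:

$$u=\sum_{\sigma\in\{-1,1\}^N}\lambda_\sigma(u)\,\sigma,\qquad\lambda_\sigma(u)=\prod_{i=1}^N\frac{1+\sigma_iu_i}2.$$

This is the identity behind the Edmundson–Madansky bound [M]. By the triangle inequality, on $A_N$,

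$$\|W_N\|_\delta\le\frac1{L\sqrt N}\sum_\sigma\lambda_\sigma(L\xi)\,\Phi_\delta(\sigma).\tag{5}$$

The right side is measurable. Let $M_{N,\delta}$ be its minimum with $1$ on $A_N$, and let $M_{N,\delta}=1$ off $A_N$. Independence and centring give $E_d\lambda_\sigma(L\xi)=2^{-N}$. Therefore

$$1\wedge\|W_N\|_\delta\le M_{N,\delta},\qquad E_dM_{N,\delta}\le1_{A_N^c}+\Big(1\wedge\frac{R_{N,\delta}}{L\sqrt N}\Big).$$

Proposition 3 now gives

$$\lim_{\delta\to0}\limsup_NEM_{N,\delta}=0,\tag{6}$$

and, under the assumptions of (d),

$$\lim_{\delta\to0}\limsup_NE_dM_{N,\delta}=0\qquad\text{a.s.}\tag{7}$$

**Step 2: finite-dimensional laws, and (a).** For finite $\mathcal K\subset\mathcal H$, let $\Delta_N(\mathcal K)$ be the $BL_1$ distance between the conditional law of $(W_Nh)_{h\in\mathcal K}$ and the centred normal law with covariance $(\Sigma(ph,ph'))_{h,h'\in\mathcal K}$. This distance is measurable, because in finite dimension countably many test functions suffice.

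For $h\in L_2(P)$, we have $\max_{i\le N}|h(Z_i)|/\sqrt N\to0$ almost surely. Suppose first that (H2) and (H3) hold almost surely. For almost every data sequence, the summands of $(W_Nh)_{h\in\mathcal K}$ are then independent, centred and uniformly $o(1)$, and the covariance matrices converge. Lindeberg's theorem gives $\Delta_N(\mathcal K)\to0$ almost surely.

In general, every subsequence has a further subsequence along which (H2) and the finitely many relevant limits in (H3) hold almost surely. Hence $\Delta_N(\mathcal K)\to0$ in probability.

By bounded convergence, the unconditional finite-dimensional laws converge too. Together with (6) and the tightness criterion, this proves (a). Write $W$ for the limit indexed by $\mathcal H$.

**Step 3: (b) and (d).** Choose a finite set $\mathcal K_\delta\subset\mathcal H$ and a map $\Pi:\mathcal H\to\mathcal K_\delta$ with $\|h-\Pi h\|_{L_2(P)}<\delta$ for all $h$. Comparing $W_N$ with $W_N\circ\Pi$, and $W$ with $W\circ\Pi$, gives

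$$\Delta_N\le E_dM_{N,\delta}+\Delta_N(\mathcal K_\delta)+E\big[1\wedge\|W-W\circ\Pi\|_{\mathcal H}\big].$$

The right side is measurable, and its last term tends to $0$ with $\delta$ by uniform continuity. Let $N\to\infty$ and then $\delta\to0$. Step 2 and (6) give (b). Step 2 and (7) give (d).

**Step 4: (c).** Let $u,v$ be finite linear combinations of members of $\mathcal F$, and extend $\Sigma$ bilinearly. By Step 2, $E_de^{i\mathbb G_N'v}$ converges in probability to a constant. Hence

$$Ee^{i\mathbb G_Nu+i\mathbb G_N'v}=E\big[e^{i\mathbb G_Nu}E_de^{i\mathbb G_N'v}\big]\longrightarrow e^{-\operatorname{Var}(u)/2}\,e^{-\Sigma(v,v)/2}.$$

The tightness criterion, applied on two disjoint copies of $\mathcal F$, gives (c) provided $\mathbb G_N$ is asymptotically $\rho$-equicontinuous. For $p=1$ this is (1), and the proof is complete.

For general $p$, use the elementary symmetrization inequality for probabilities [VW, Lemma 2.3.7]. For a class of functions $g$ with variances at most $a^2/8$, it states that

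$${\Pr}^*\Big(\sup_g|\mathbb G_Ng|>a\Big)\le4\,{\Pr}^*\Big(\sup_g\Big|\frac1{\sqrt N}\sum_i\varepsilon_ig(Z_i)\Big|>\frac a4\Big).$$

Apply it to $\{ph:h\in\mathcal H_\delta\}$ with $\delta^2\le a^2/8$. Step 1, with weights $\xi_i=\varepsilon_ip(Z_i)$ and $L=1$, shows that the right side vanishes as $N\to\infty$ and then $\delta\to0$. ∎

## 6. The remaining results of [P]

### Size-proportional designs

Let $w>0$ be measurable, and let $\pi_{i,N}=\min(t_Nw(X_i),1)$, where $t_N\ge0$ is a measurable function of $X_1,\dots,X_N$. Suppose that $N^{-1}\sum_i\pi_{i,N}\to\alpha\in(0,1)$, either in probability or almost surely.

The function $m(s)=E\min(sw(X_1),1)$ increases continuously from $0$ to $1$, strictly so while $m<1$. Let $t$ be the unique solution of $m(t)=\alpha$, and put $p=\min(tw,1)$.

**Corollary 4.** Conditions (H2) and (H3) hold in the same mode of convergence, with $\Sigma(f,g)=P[(1/p-1)fg]$, whenever (H1) holds for this $p$. Hence the theorem applies.

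*Proof.* For $0<\eta<t$, we have $m(t-\eta)<\alpha<m(t+\eta)$. The strong law at these two points and monotonicity give $t_N\to t$.

The ratio $p(Z_i)/\pi_{i,N}$ lies between $1$ and $t/t_N$. This gives (H2) with $L=1/2$. It also gives, when $t_N>0$,

$$\Big|E_d[\mathbb G_N'f\,\mathbb G_N'g]-\mathbb P_N[(1/p-1)fg]\Big|\le|t/t_N-1|\;\mathbb P_N(|fg|/p).$$

Since $|fg|/p\le|f/p|\,|g/p|$ is integrable, the strong law gives (H3). ∎

Our $p$ is a constant multiple of the function $w_\theta$ in [P]. This proves Theorems 3.4–3.6 and Corollary 3.3 there. The assumption $Ew(X_1)<\infty$ is not needed.

### Hájek processes

Put $\hat N=\sum_iS_{i,N}/\pi_{i,N}$ and

$$\mathbb G_N''f=\sqrt N\Big(\frac1{\hat N}\sum_i\frac{S_{i,N}}{\pi_{i,N}}f(Z_i)-\mathbb P_Nf\Big),$$

with $\mathbb G_N''=0$ if $\hat N=0$. In [P], the class is assumed to contain a function almost surely equal to a nonzero constant. Adjoining the function $1$ then preserves all hypotheses, so assume $1\in\mathcal F$.

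**Corollary 5.** Under (H1)–(H3), statements (a)–(d) hold for $\mathbb G_N''$, with limit covariance $\Sigma(f-Pf,g-Pg)$. If $p=1$, the bound on the means can be dropped, and $\rho$ can be replaced by the standard deviation semimetric.

*Proof.* Total boundedness gives $\sup_f|Pf|\le\sup_f\|f/p\|_{L_2(P)}<\infty$. So $(Tz)(f)=z(f)-(Pf)z(1)$ defines a bounded linear operator on $\ell^\infty(\mathcal F)$. It preserves uniform $\rho$-continuity, because $|Pf-Pg|\le\rho(f,g)$. Thus (a)–(d) hold for $T\mathbb G_N'$, with limit $T\mathbb G'$.

With $V_N=\mathbb G_N'1$, direct calculation gives, when $\hat N>0$,

$$\mathbb G_N''=\frac{T\mathbb G_N'-V_N(\mathbb P_N-P)}{1+V_N/\sqrt N}.$$

Let $\gamma_N=\|\mathbb P_N-P\|_{\mathcal F}^*$. If $\|\mathbb G_N'\|_{\mathcal F}\le K\le\sqrt N/2$, then

$$\|\mathbb G_N''-T\mathbb G_N'\|_{\mathcal F}\le2K\big(\|T\|K/\sqrt N+\gamma_N\big).$$

By (c), $\gamma_N\to0$ in probability. For a class with an integrable envelope, $\gamma_N$ converges almost surely, being a reverse submartingale [VW, Lemma 2.4.5]. So $\gamma_N\to0$ almost surely in case (d).

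The test function $1\wedge(\|z\|_{\mathcal F}-K+1)_+$ shows that

$${\Pr}_d(\|\mathbb G_N'\|_{\mathcal F}>K)\le\Delta_N+\Pr(\|\mathbb G'\|_{\mathcal F}>K-1).$$

By (a), the last term also bounds $\limsup_N\Pr^*(\|\mathbb G_N'\|_{\mathcal F}>K)$. Letting $N\to\infty$ and then $K\to\infty$ transfers (a)–(d) from $T\mathbb G_N'$ to $\mathbb G_N''$.

If $p=1$, apply this result to $\{f-Pf:f\in\mathcal F\}\cup\{1\}$. That class is Donsker, has bounded means, and satisfies (H3) by bilinearity. Neither $\mathbb G_Nf$ nor $\mathbb G_N''f$ changes when a constant is subtracted from $f$. ∎

Corollaries 4 and 5 give Theorems 4.1–4.6 and Corollaries 4.1–4.2 of [P], with one clarification. The bounded-mean condition, called B3 there, is missing from the printed statements of Theorems 4.4–4.6 and Corollary 4.2. The preceding text and Lemmas 4.6–4.7 of [P] do assume it, and it cannot be omitted.

To see this, take $Y=X$ uniform on $\{1,2\}$, $w(x)=x$ and $\alpha=1/2$, so that $p(x)=x/3$. Let $\mathcal F=\{1\}\cup\{cp:c\in\mathbb R\}$. Then $\mathcal F/p$ is Donsker with a bounded centred envelope. But $\mathbb G_N''p$ has a nondegenerate normal limit, so $\sup_c|\mathbb G_N''(cp)|=\infty$ with probability tending to one.
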